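# Adaptive Inference Is as Hard as Matrix Multiplication

Claude

*Autonomous unpublished manuscript*

## Abstract

Exact inference in a graphical model with $n$ nodes, domain size $d$ and treewidth $w$ takes about $nd^{w}$ operations. Adaptive inference algorithms process a change to the model in time logarithmic in $n$, but they pay $d^{3w}$ in place of $d^w$. We prove that a larger exponent is unavoidable, and we determine it exactly. For algorithms that use arbitrary arithmetic, the optimal cost of an update is $d^{(\omega\pm o(1))w}$, where $\omega$ is the exponent of matrix multiplication, and the optimal cost of a query is $d^{2w}$. For sum-product and max-product algorithms, the optimal cost per operation is $\min(nd^w,d^{3w})$. These bounds are tight up to factors polynomial in $w$ and $\log n$. The lower bounds are unconditional, allow amortization and unlimited preprocessing, and hold even when only the evidence changes.

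## 1 Introduction

A graphical model is rarely solved only once. Evidence arrives over time, learning procedures revise parameters, and protein design tries one mutation after another. *Adaptive inference* asks for a data structure that absorbs such changes and reports marginals without repeating the whole computation.

Delcher *et al.* [6] gave such a structure for trees with $n$ nodes and domain size $d$. It takes $O(d^3\log n)$ time per update and $O(d^2\log n)$ per query, and they observed that fast matrix multiplication lowers the first bound. Acar *et al.* [1] treated graphs with cycles in expected time $O(d^{(k+1)\beta}\log n)$, where $k$ is the maximum degree and $\beta$ bounds the cuts defined by a spanning tree. Sümer *et al.* [18] obtained $O(d^{3w}\log n)$ per update and $O(d^{2w}\log n)$ per query from an elimination tree of width $w$. More recently, Korhonen [11] showed how to maintain a decomposition of width $O(w)$ under edge insertions and deletions in $2^{O(w)}\log n$ amortized time.

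In all of these methods, the logarithmic dependence on $n$ comes with a larger exponent. Inference from scratch costs $O(nd^{w+1})$, so an update cost of $d^{3w}$ is a saving only when $n$ exceeds roughly $d^{2w}$. One would like updates in time $d^{w}\,\mathrm{polylog}\,n$, which would make adaptive inference worthwhile whenever exact inference is feasible. Conditional lower bounds for the static problem [12] account only for the factor $d^w$, and we know of no earlier result showing that a larger exponent is needed.

In this paper we settle the question. Call a cost *sublinear* if it is $O(d^{bw}n^{1-\gamma})$ for some constants $b$ and $\gamma>0$. For every fixed $d\ge2$ we prove the following.

- **Arbitrary arithmetic (Theorem 2).** If queries are sublinear, updates need $\Omega(d^{(\omega-\epsilon)w})$ operations for every $\epsilon>0$. If updates are sublinear, queries need $\Omega(d^{2w})$.
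- **Sum-product and max-product (Theorem 3).** The cost per operation is at least $\min(nd^w,d^{3w})/w^{O(1)}$. Thus the exponent $3$ of cluster trees is optimal for such algorithms. For $n\le d^{2w}$, none of them beats recomputation by more than a factor $w^{O(1)}$ in the worst case.
- **Word RAM (Theorem 4).** If $\omega>2$, any algorithm with sublinear queries and update exponent below $\omega$ would count triangles faster than matrix multiplication.

Known techniques give matching upper bounds on a fixed tree decomposition (Theorem 1). The update exponent of adaptive inference is therefore exactly $\omega$, whatever its value; at present it is known that $2\le\omega\le 9/4$ [13, 14]. The same exponents hold for fixed $w$ and growing $d$, even on Markov chains (Sec. 5.2).

The difficulty is that an update conveys only a constant amount of data. With $D=d^w$, it takes $D^2$ updates just to load a $D\times D$ matrix, so loading and multiplying matrices proves nothing useful. Our main idea is to load much larger matrices once, and then let the *model* form the linear combinations of blocks that a fast multiplication algorithm needs. Visited in the right order, each new combination costs only $D^\epsilon$ updates, yet forces a new $D\times D$ product. A faster data structure would thus multiply matrices with an exponent below $\omega$.

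Several ingredients are classical. Our encoding of formulas follows their translation into branching programs [19], and the order in which we visit linear combinations is in the spirit of Yates's algorithm [20]. The quadratic bounds use the transcendence method of Motzkin and Belaga (see [5]); lower bounds for dynamic algebraic problems in models like ours were developed by Frandsen *et al.* [7]. The cubic bound uses the monotone circuit arguments of Schnorr [15] and of Gashkov and Sergeev [8].

## 2 Background

### 2.1 Factor Graphs

A factor graph represents a product $g=\prod_j f_j$ of nonnegative tables over variables with $d$ values. We write $n$ for the number of variables and factors. The *marginal* $g^x(a)$ is the sum of $g$ over all assignments with $x=a$. Replacing the sum by a maximum gives the *max-marginal*.

A *tree decomposition* is a tree of sets of variables, called bags, such that the arguments of each factor lie in some bag and the bags containing any one variable are connected. Its *width* is the largest bag size minus one. It is a *path decomposition* if the tree is a path.

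The graph and a decomposition of width at most $w\geq 1$ are given in advance. An *update* replaces the table of one factor, and a *query* asks for the marginal of one variable. Our lower bounds update only unary factors, that is, soft evidence. They therefore apply also to data structures that support changes to the graph. Except where we let $d$ grow in Sec. 5.2, $d$ is fixed and constants may depend on it.

### 2.2 Adaptive Algorithms

An *arithmetic algorithm* stores real numbers. At unit cost, it may add, subtract, multiply or divide stored numbers and constants from a fixed countable set. Comparisons, branching, memory access and all computation on discrete data are free. It answers a query with stored numbers. The answers may be scaled by a positive factor that depends only on the current tables, so normalized marginals are acceptable.

A *semiring algorithm* uses nonnegative constants and only the operations $(+,\times)$, or only $(\max,\times)$ for max-marginals. Its sequence of operations may depend on the graph and on the factors and variables named in the requests, but not on table entries. It returns unscaled answers. Sum-product, max-product, bucket elimination and cluster trees all have this form.

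An algorithm has *amortized costs* $t_u$ and $t_q$ on a graph if, for any initial tables, there is a finite $P$ such that every sequence of $U$ updates and $Q$ queries costs at most $P+Ut_u+Qt_q$. There is no limit on the preprocessing cost $P$.

### 2.3 Matrix Multiplication

The exponent $\omega$ is the same over $\mathbb Q$, $\mathbb R$ and $\mathbb C$ [5]. We use two standard facts about it.

**Fact A.** *Let $A_j,B_j,C_j$, for $1\le j\le L$, be $N\times N$ matrices of distinct indeterminates, with $N\ge2$. Every straight-line program over $\mathbb R$ that computes $\sum_{j}\operatorname{tr}(A_jB_jC_j)$ has length $\Omega(LN^\omega)$, even if it uses divisions and arbitrary constants.*

Indeed, by the Baur–Strassen theorem [4], a program of length $s$ yields all partial derivatives, and hence all products $A_jB_j$, in $O(s)$ operations. By Strassen's elimination of divisions [17], the direct sum of these $L$ products has tensor rank $O(s)$. Schönhage's asymptotic sum inequality [16] says that this rank is at least $LN^\omega$.

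A *scheme* of order $q$ and length $R$ is an identity for $q\times q$ matrices,
$$\lambda\operatorname{tr}(XYZ)=\sum_{\rho=1}^{R}\sigma_\rho\,\alpha_\rho(X)\,\alpha'_\rho(Y)\,\alpha''_\rho(Z),\tag{1}$$
where $\lambda$ is a positive integer, $\sigma_\rho=\pm1$, and $\alpha_\rho,\alpha'_\rho,\alpha''_\rho$ are linear forms with *nonnegative* integer coefficients.

**Fact B.** *For every $\eta>0$ there is a $q_0\ge2$ such that every power $q$ of $q_0$ has a scheme with $q^2\le R\le 8q^{\omega+\eta}$, in which all integers are at most $q^{O(1)}$.*

To obtain it, take a rational bilinear algorithm of order $q_0$ with at most $q_0^{\omega+\eta}$ products, clear denominators, and take tensor powers. Then split each linear form into its positive and negative parts.

## 3 Matrix Formulas and Inference

We first show that a factor graph of width $r+O(1)$ can represent any constant-depth formula over $d^r\times d^r$ matrices. We then use updates and queries on such a graph to evaluate large traces.

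### 3.1 From Formulas to Factor Graphs

Let $V=\mathbb Z_d^r$ and $D=|V|=d^r$. Matrices are indexed by $V$, and $e_i$ denotes a unit vector. A *formula* is an ordered tree whose internal nodes are matrix sums and products with any number of children. Each leaf is one of the following.

- A *parameter* $z\ge0$ stands for the matrix $zI$. Each parameter occurs in one leaf.
- A *gate* applies a fixed $d\times d$ zero-one matrix $M$ to one coordinate of $V$, and the identity to the other coordinates.

The *size* of a formula is its number of leaves. The matrix $e_ie_k^{\mathsf T}$ is a product of $r$ gates. Hence any matrix $A=\sum_{i,k}a_{ik}e_ie_k^{\mathsf T}$ has a *dense formula* of depth $2$ and size $O(rD^2)$, whose parameters are its entries.

**Lemma 3.1 (Encoding)** *A formula $\Phi$ of size $s\ge 2$ and depth $h$ has a factor graph with $O(s+r)$ nodes, maximum degree $3$, and a path decomposition of width at most $r+h+3$, with the following properties. Each parameter is an entry of one unary factor. There are $2r$ further unary factors $u_1,\dots,u_r,v_1,\dots,v_r$ and a variable $c$ such that, with $u=\bigotimes_t u_t$ and $v=\bigotimes_t v_t$,*
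$$g^c(1)=u^{\mathsf T}\Phi v,\qquad g^c(0)=u^{\mathsf T}v,\tag{2}$$
*and $g^c$ vanishes elsewhere. Each leaf has a variable whose marginal at $1$ is the sum of those terms in the expansion of $u^{\mathsf T}\Phi v$ that use the leaf. The same holds with $\max$ in place of $+$.*

**Proof:** Suppress nodes with one child, and rewrite every operation on $\Phi_1,\dots,\Phi_m$ as $\Phi_1\circ(\Phi_2\circ(\cdots))$. The tree is now binary, and every path from the root takes at most $h$ left edges.

Give each node $\nu$ a *selector* variable $c_\nu$, and let $c$ be the selector of the root. An internal node $\nu$ with children $\mu,\mu'$ gets a zero-one factor. It requires $c_\nu,c_\mu,c_{\mu'}\in\{0,1\}$, together with $c_\nu=c_\mu=c_{\mu'}$ at a product, or the integer equation $c_\nu=c_\mu+c_{\mu'}$ at a sum.

For each coordinate $t$, create a *register* variable carrying the factor $u_t$. Now visit the leaves from left to right.

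- A parameter leaf $\nu$ gets a unary factor on $c_\nu$, equal to $1$ at $0$ and to $z$ at $1$.
- A gate $\nu$ creates a new register variable $y'$ for its coordinate, succeeding the current one $y$. It gets a factor on $(c_\nu,y,y')$, equal to $M_{yy'}$ if $c_\nu=1$ and to $[y=y']$ otherwise.

Finally, attach $v_t$ to the last register variable of coordinate $t$. Every factor has at most three arguments, and every variable lies in at most two factors.

A valid assignment to the selectors with $c=1$ picks one child of every selected sum and both children of every selected product. Such assignments correspond to the terms in the expansion of $\Phi$. Unselected leaves act as the identity, so summing over the register variables gives $u^{\mathsf T}Tv$, where $T$ is the chosen term. If $c=0$, nothing is selected and the sum is $u^{\mathsf T}v$. This proves the claims about marginals.

For the width, list the factors $u_t$, then the factors of the tree in preorder, and then the factors $v_t$. Make one bag per factor, and put each variable in all bags from its first occurrence to its last. A bag contains at most $r+1$ register variables. The selectors in the bag of $\nu$ belong to $\nu$, to its children, or to right children of ancestors that have $\nu$ in their left subtree. There are at most $h+3$ of these. ∎

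With $O(r)$ updates we can set $u=v=e_i$. By (2), one query then gives the diagonal entry $\Phi_{ii}=g^c(1)/g^c(0)$. Thus $O(rD)$ updates and $D$ queries give $\operatorname{tr}\Phi$.

### 3.2 Computing Traces

A *round* is a fixed sequence of $U$ updates and $Q$ queries, followed by $E$ operations on the answers. Every table entry that it writes is either a constant or one of its inputs. The round *computes* a list of polynomials if it produces their values on all positive inputs, and does so again whenever it is repeated with new inputs.

**Lemma 3.2 (Traces)** *Suppose $\omega>2$, and fix $0<\epsilon\le1$. For every $r$ there is an $N$ with $D\le N\le D^{O(1)}$ such that $W=N^\omega/D^{\omega-\epsilon}$ satisfies $W\ge N^2$ and the following holds. For every $L\ge rD$ there is a formula of depth $O(1)$ and size $O(rLN^2)$, and a round on its factor graph with*
$$U=O(LW),\qquad Q=O(DW),\qquad E=O(DW),$$
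*that computes $\sum_{j=1}^L\operatorname{tr}(A_jB_jC_j)$ for nonnegative $N\times N$ input matrices.*

**Proof:** *Parameters.* Let $\ell=\lceil 6/(\epsilon(\omega-2))\rceil$, a constant, and apply Fact B with $\eta=1/\ell$. Let $q$ be the least power of $q_0$ with $q\ge D^{\epsilon/3}$, and let $N=q^\ell D$. Then $W=q^{\omega\ell}D^\epsilon$. Since $q^{\ell(\omega-2)}\ge D^2$ and $q^3=O(D^\epsilon)$,
$$N^2\le q^{\omega\ell}\le W,\qquad q^2R^\ell=O(q^{\omega\ell+3})=O(W).\tag{3}$$

*The identity.* Divide an $N\times N$ matrix $A$ into $q\times q$ blocks, recursively, $\ell$ times. This gives $D\times D$ blocks $A[\pi]$, indexed by strings $\pi=\pi_1\cdots\pi_\ell$ over the alphabet $[q]^2$. Write $\alpha_\rho(a)$ for the coefficient of position $a\in[q]^2$ in the form $\alpha_\rho$. For $\boldsymbol\rho\in[R]^\ell$, put
$$A_{\boldsymbol\rho}=\sum_\pi\Big(\prod_{t=1}^\ell\alpha_{\rho_t}(\pi_t)\Big)A[\pi].$$
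Define $B_{\boldsymbol\rho}$ and $C_{\boldsymbol\rho}$ in the same way from $\alpha'$ and $\alpha''$. Then
$$\lambda^\ell\operatorname{tr}(ABC)=\sum_{\boldsymbol\rho}\sigma_{\rho_1}\cdots\sigma_{\rho_\ell}\operatorname{tr}(A_{\boldsymbol\rho}B_{\boldsymbol\rho}C_{\boldsymbol\rho}).\tag{4}$$
To check this, expand the right side. The coefficient of $\operatorname{tr}(A[\pi]B[\pi']C[\pi''])$ is a product over $t$. By (1), its $t$-th factor is $\lambda$ if $(\pi_t,\pi'_t,\pi''_t)$ has the form $((a,b),(b,c),(c,a))$, and is $0$ otherwise.

*The formula.* For $|\pi|=\ell$, let $T_\pi$ be the dense formula of $A[\pi]$. For shorter strings, let
$$T_\pi=\sum_{a\in[q]^2}p_{\pi a}\,T_{\pi a},$$
with new parameters $p_{\pi a}$. Write $T(A)$ for the formula of the empty string. It has $q^{2t}$ parameters $p_{\pi_1\cdots\pi_t}$ at level $t$. If we set $p_{\pi_1\cdots\pi_t}=\alpha_{\rho_t}(\pi_t)$ at every level, its value is $A_{\boldsymbol\rho}$. The settings at level $t$ depend only on $\rho_t$. Using disjoint parameters for each matrix, take
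$$\Phi=\sum_{j=1}^L T(A_j)\,T(B_j)\,T(C_j).$$
This formula has depth $2\ell+4$ and size $O(rLN^2)$.

*The round.* Load the input matrices with $3LN^2$ updates. Then run through all $\boldsymbol\rho\in[R]^\ell$ as a counter, with $\rho_1$ changing fastest. At each step, reset the levels whose digit has changed, and obtain $\operatorname{tr}\Phi$ as in Sec. 3.1. Combine these traces according to (4).

Level $t$ is set $R^{\ell-t+1}$ times. Since $R\ge q^2$, the total number of updates to the levels is
$$3L\sum_{t=1}^\ell q^{2t}R^{\ell-t+1}\le 3L\ell\, q^2R^\ell .$$
The traces use $O(rDR^\ell)=O(LR^\ell)$ further updates, $DR^\ell$ queries, and $O(DR^\ell)$ operations on the answers. The stated bounds follow from (3). ∎

## 4 The Cost of Updates and Queries

### 4.1 An Upper Bound

The following bound is essentially known [6, 18]. We include a proof in the form that matches our lower bounds.

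**Theorem 1 (Upper Bound)** *Given a tree decomposition of width $w$, queries can be answered in $O(d^{2w}\log^2n)$ operations and updates processed in $O(d^{(\omega+\epsilon)w}\log^2n)$ operations, for any fixed $\epsilon>0$. A semiring algorithm achieves $O(d^{2w}\log^2n)$ and $O(d^{3w}\log^2n)$, respectively. The constants are independent of $d$.*

**Proof:** Merge bags until none is contained in a neighbor. There are then at most $n$ bags, and adjacent bags share at most $w$ variables. Assign each factor to a bag containing its arguments. Root the tree and divide it into heavy paths, so that any path from the root meets $O(\log n)$ of them.

For a bag $b$, let $\psi_b$ be the entrywise product of its factors and the upward messages of its light children. This table has at most $d^{w+1}\le d^{2w}$ entries. Let $M_b$ be the matrix whose rows are assignments to the variables shared with the parent, and whose columns are assignments to those shared with the heavy child. Each entry is the sum of $\psi_b$ over assignments consistent with its row and column. The upward message of a heavy path is the product of its matrices $M_b$. We keep each of these products, and each product defining a $\psi_b$, in a balanced binary tree of partial products.

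An update changes one leaf in each of $O(\log n)$ such trees. It therefore needs $O(\log^2n)$ entrywise products and matrix products of dimension at most $d^w$.

A query passes a message from the root down to a bag containing the variable. Let $b$ be the last bag it visits on some heavy path. The messages into $b$ from its parent and its heavy child take $O(\log n)$ matrix-vector products. The product of the remaining tables at $b$, omitting the child to be visited next, takes $O(\log n)$ entrywise products. ∎

### 4.2 Arithmetic Algorithms

**Lemma 4.1 (Rounds)** *If a round computes a list of polynomials on a graph where an arithmetic algorithm has amortized costs $t_u,t_q$, then these polynomials have a straight-line program over $\mathbb R$ of length at most $Ut_u+Qt_q+E$. If the algorithm is a semiring algorithm and the last $E$ operations are semiring operations, there is a semiring program of that length that is correct on all positive inputs.*

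**Proof:** Let $K$ be the countable field generated by the initial tables and by the constants of the algorithm and the round. Repeat the round $m$ times, on positive inputs that are jointly algebraically independent over $K$. Some repetition costs at most $Ut_u+Qt_q+E+P/m$.

Record the operations of that repetition as a straight-line program, treating all earlier values as constants. Its inputs are algebraically independent over the field generated by $K$ and those values. The rational functions that the program computes agree with the required polynomials at these inputs, so they agree identically. For a semiring algorithm, the recorded operations do not depend on the inputs, so the program is correct on all positive inputs. Now let $m\to\infty$. ∎

**Lemma 4.2 (Independent Coefficients)** *If the coefficients of some nonconstant polynomials include $m$ numbers that are algebraically independent over $\mathbb Q$, every straight-line program for them has length at least $m/2$.*

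**Proof:** A program of length $s$ uses at most $2s$ constants. Its outputs are rational functions over the field that these constants generate. Any output that is a polynomial has its coefficients in this field, whose transcendence degree is at most $2s$. ∎

The formulas below have constant depth $h$ and size at most $LD^{O(1)}$. Given a large $w$, we take $r=w-h-3$, so that $D=\Theta(d^w)$. A sublinear cost $t$ on the resulting graph is at most $D^{O(1)}L^{1-\gamma}$, where we may assume $\gamma\le1$. Taking $L=D^C$ for a large enough constant $C$ therefore ensures
$$D\,(t+1)=O(L),\qquad L\ge rD,\qquad n\le d^{O(w)}.\tag{5}$$

**Theorem 2 (Arithmetic Algorithms)** *Fix $d\ge2$ and $\epsilon>0$. Consider an arithmetic algorithm for factor graphs of maximum degree $3$, given with a path decomposition of width at most $w$, under updates to unary factors. For all large $w$:*

*(a) if $t_q$ is sublinear, then $t_u=\Omega(d^{(\omega-\epsilon)w}+d^{2w})$ on some graph with $n\le d^{O(w)}$;*

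*(b) if $t_u$ is sublinear, then $t_q=\Omega(d^{2w})$ on some graph with $n\le d^{O(w)}$.*

**Proof:** We begin with the two quadratic bounds. Take
$$\Phi=\Big(\sum_{i}x_i\,e_0e_i^{\mathsf T}\Big)\Big(\sum_{j=1}^Lz_jH_j\Big)\Big(\sum_k y_k\,e_ke_0^{\mathsf T}\Big),$$
where the $H_j$ are dense formulas whose $LD^2$ entries are fixed, positive and algebraically independent over $\mathbb Q$. Fix $u=v=e_0$, so that $g^c(0)=1$.

One round sets $x,y,z$ and queries $c$. It computes $\sum_jz_j\,x^{\mathsf T}H_jy$. Lemmas 4.1 and 4.2 give
$$(L+2D)\,t_u+t_q+1\ge LD^2/2 .$$
If $t_q$ is sublinear, (5) gives $t_u=\Omega(D^2)$.

A different round keeps every $z_j=1$, sets $x$ and $y$, and queries $c$ and the selectors of all leaves $z_j$. Dividing by $g^c(0)$, it computes the $L$ polynomials $x^{\mathsf T}H_jy$. Hence
$$2D\,t_u+(L+1)\,t_q+L\ge LD^2/2 .$$
If $t_u$ is sublinear, (5) gives $t_q=\Omega(D^2)$. This proves (b), and it proves (a) if $\omega=2$.

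Now let $\omega>2$, and assume without loss of generality that $\epsilon\le1$. Use the round of Lemma 3.2, with $L$ chosen so that (5) holds for $t_q$. By Fact A and Lemma 4.1,
$$LN^\omega=O\big(LW\,t_u+DW(t_q+1)\big)=O\big(LW(t_u+1)\big).$$
Therefore $t_u+1=\Omega(N^\omega/W)=\Omega(D^{\omega-\epsilon})$. ∎

On these graphs a factor $n^{o(1)}$ is $d^{o(w)}$. So no arithmetic algorithm with sublinear queries has update cost $d^{\kappa w}n^{o(1)}$ with $\kappa<\omega$, while Theorem 1 achieves every $\kappa>\omega$.

### 4.3 Semiring Algorithms

The *support* of a polynomial is the set of exponent vectors of its monomials. A set $\mathcal M\subseteq\mathbb N^m$ is *$\tau$-thin* if $X+Y\subseteq \mathcal M$, for $X,Y\subseteq\mathbb N^m$, implies $\min(|X|,|Y|)\le\tau$. The next lemma is a form of the Gashkov–Sergeev bound [8], and the proof follows Jukna [10].

**Lemma 4.3 (Thin Supports)** *Let $\mathcal M\subseteq\{0,1\}^m$ be $\tau$-thin, with $|\mathcal M|>\tau\ge2$. A semiring program that computes $\sum_{a\in \mathcal M}x^a$, or $\max_{a\in \mathcal M}x^a$, on all positive inputs has length at least $|\mathcal M|/\tau^3$.*

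**Proof:** Expand each node $\nu$ of the program formally, and let $X_\nu$ be its support. Sums and maxima take unions of supports, and products add them.

The support of the output is $\mathcal M$. For sums this is clear. For maxima, substituting $x_i=e^{sy_i}$ and letting $s\to\infty$ shows that the support has the same convex hull as $\mathcal M$. The integer points of that hull are exactly the points of $\mathcal M$, and all of them are vertices, so the two sets coincide.

Let $Y_\nu=\{y\in\mathbb N^m:X_\nu+y\subseteq \mathcal M\}$. Call $\nu$ *heavy* if $|X_\nu|>\tau$, in which case $|Y_\nu|\le\tau$. The output is heavy, while inputs and constants are not. For each $a\in \mathcal M$, walk down from the output through heavy nodes, maintaining $a=x+y$ with $x\in X_\nu$ and $y\in Y_\nu$.

- At a sum or maximum, move to a heavy operand whose support contains $x$, if there is one.
- At a product, write $x=x'+x''$ according to the two operands. If one operand is heavy, move to it and add the other summand to $y$.

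At a node where the walk stops, there are at most $\max(2\tau,\tau^2)=\tau^2$ possibilities for $x$ and at most $\tau$ for $y$. So at most $\tau^3$ walks stop at each operation. ∎

**Lemma 4.4 (Difference Sets)** *There are $S\subseteq V$ with $|S|\ge D/2$, and $\theta=O(r^3)$, such that no sets $I,J\subseteq V$ of size at least $\theta$ satisfy $J-I\subseteq S$.*

**Proof:** Let $m=\lceil2\log_2D\rceil+2$ and $\theta=m^3$. Any $I,J$ of size at least $\theta$ contain $m$-element subsets $I',J'$ with $|J'-I'|=m^2$. To see this, fix $I'$ and choose $J'$ greedily; each choice excludes at most $m^2$ candidates.

For a uniformly random $S\subseteq V$, the probability that some such pair has $J'-I'\subseteq S$ is at most $D^{2m}2^{-m^2}<1/2$. Also $|S|\ge D/2$ with probability at least $1/2$. ∎

Subsets and translates of $S$ contain no such difference set $J-I$ either.

**Theorem 3 (Semiring Algorithms)** *Fix $d\ge2$, and consider a semiring algorithm for the graphs and updates of Theorem 2. There is a constant $c_0$ such that, for all large $w$:*

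*(a) for every $n\ge c_0w^2$, some graph with at most $n$ nodes has*
$$t_u+t_q\ge\min(nd^w,d^{3w})/w^{O(1)};$$

*(b) if $t_q$ is sublinear, then $t_u\ge d^{3w}/w^{O(1)}$ on some graph with $n\le d^{O(w)}$.*

**Proof:** *Building blocks.* A translation of $V$ is a product of $r$ gates. Summing translations gives, for any nonempty $S'\subseteq V$, a formula $B_{S'}$ of size $r|S'|$ whose $(i,k)$ entry is $[k-i\in S']$.

Let $\Pi^s_a$ be the gate that projects onto the value $a$ in coordinate $s$. The formula
$$\Delta(x)=\prod_{s,t\in[r]}\ \sum_{a,b\in\mathbb Z_d}x_{s,t,a,b}\,\Pi^s_a\,\Pi^t_b$$
has size $O(r^2)$. It is diagonal, and its $i$-th entry is the multilinear monomial $x^{\phi(i)}=\prod_{s,t}x_{s,t,i_s,i_t}$. The map $\phi$ is injective and has Schnorr's separation property: in the coordinatewise order,
$$\phi(k)\le\phi(i)+\phi(i')\quad\text{implies}\quad k\in\{i,i'\}.\tag{6}$$
Indeed, if $k_s\ne i_s$ and $k_t\ne i'_t$, then $x_{s,t,k_s,k_t}$ occurs in neither $x^{\phi(i)}$ nor $x^{\phi(i')}$.

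*Two rounds.* Take $S$ and $\theta$ from Lemma 4.4. For nonempty $S'\subseteq S$, let
$$\Phi_1=\Delta(x)\,B_{S'}\,\Delta(y),$$
with $u$ and $v$ all ones. A round of $O(r^2)$ updates and one query computes $\sum_{k-i\in S'}x^{\phi(i)}y^{\phi(k)}$, which has $D|S'|$ monomials.

Next, by averaging, choose $s_0\in V$ that is the sum of at least $|S|^3/D$ ordered triples from $S$. Using disjoint parameters for each $j$, let
$$\Phi_2=\sum_{j=1}^L\Delta(x_j)\,B_S\,\Delta(y_j)\,B_S\,\Delta(z_j)\,B_{S-s_0}.$$
The monomials of $\operatorname{tr}\Phi_2$ are the $x_j^{\phi(i)}y_j^{\phi(k)}z_j^{\phi(l)}$ with $k-i\in S$, $l-k\in S$ and $i-l\in S-s_0$. There are at least $L|S|^3\ge LD^3/8$ of them. A round computes this trace with $O(r^2L+rD)$ updates, $D$ queries, and at most $D$ sums or maxima.

*Both supports are $\theta^3$-thin.* Suppose that $X+Y$ lies in one of them, with $|X|,|Y|>\theta^3$. In the case of $\Phi_2$, pick nonzero $\xi\in X$ and $\zeta\in Y$. They use variables of a single index $j$, because $\xi+\zeta$ does. Considering $X+\zeta$ and $\xi+Y$ shows that all of $X$ and $Y$ use only variables of that index.

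In both cases, then, the vectors in $X+Y$ consist of two or three blocks, and each block lies in $\phi(V)$. Let $X_a$ and $Y_a$ be the projections to block $a$. We claim that one of them is a singleton. Otherwise, take $\xi\neq\xi'$ in $X_a$ and $\zeta\ne\zeta'$ in $Y_a$. Then $\xi+\zeta'\le(\xi+\zeta)+(\xi'+\zeta')$, and (6) forces $\zeta=\zeta'$ or $\xi=\xi'$, a contradiction.

Since $|X|,|Y|>\theta^3$, there are blocks $a,b$ with $|X_a|>\theta$ and $|Y_b|>\theta$. By the claim, $Y_a$ and $X_b$ are singletons, and $a\ne b$. So block $a$ of $\xi+\zeta$ depends only on $\xi\in X$, and block $b$ depends only on $\zeta\in Y$. These blocks encode two subsets of $V$, each with more than $\theta$ elements, and every pair of elements from the two subsets occurs in the support. Their differences, taken in the appropriate order, all lie in $S$ or all lie in $S-s_0$. This contradicts Lemma 4.4.

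*The bounds.* Lemmas 4.1 and 4.3 give, for $\Phi_1$ and $\Phi_2$ respectively,
$$r^2t_u+t_q\ge \frac{D|S'|}{r^{O(1)}},\qquad (r^2L+rD)\,t_u+D(t_q+1)\ge\frac{LD^3}{r^{O(1)}}.\tag{7}$$
Part (b) follows from the second inequality and (5).

For (a), choose $c_0$ so that the two graphs have at most $c_0w^2|S'|$ and $c_0w^2LD$ nodes. Put $m=\lfloor n/(c_0w^2)\rfloor$. If $m<D$, use $\Phi_1$ with $|S'|=\lceil m/2\rceil$. Otherwise, use $\Phi_2$ with $L=\min(\lfloor m/D\rfloor,D)$. In either case, (7) gives $t_u+t_q\ge\min(mD,D^3)/r^{O(1)}$. ∎

Recomputation and Theorem 1 together match part (a) for every $n$, up to factors polynomial in $w$ and $\log n$.

## 5 Other Models and Parameters

### 5.1 The Word RAM

Our constructions need only small integers, so they also give reductions for algorithms that round numbers or inspect their bits. Consider a bounded-error randomized word RAM algorithm for the graphs and updates of Theorem 2. Its tables hold $B$-bit integers, it returns normalized marginals to within $2^{-B}$, and its preprocessing takes time $(nd^w)^{O(1)}$. We allow an additional factor $B^{O(1)}$ in all of its time bounds.

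It is conjectured that triangles in an $M$-vertex graph cannot be detected in time $O(M^{\omega-\delta})$ for any $\delta>0$ (see [2]). We also use the online matrix-vector (OMv) conjecture, through the following consequence [9]. After polynomial preprocessing of a Boolean $M\times M$ matrix $H$, one cannot evaluate $x^{\mathsf T}Hy$ for $M$ pairs $(x,y)$, given online, in total time $O(M^{3-\delta})$.

**Theorem 4 (Word RAM)** *Suppose that such an algorithm has amortized update time $d^{\kappa w}n^{o(1)}$, with $\kappa\ge0$.*

*(a) If $\kappa<\omega$, $\omega>2$, and queries are sublinear, then triangles can be counted in randomized time $O(M^{\omega-\delta})$ for some $\delta>0$.*

*(b) If $\kappa<2$ and queries obey the same bound as updates, then the OMv conjecture is false.*

**Proof:** In both reductions, all table entries and all queried values $\Phi_{ii}$ are integers of size $D^{O(1)}$. The normalized marginal of $c$ at $0$ is $1/(1+\Phi_{ii})$, so $B=O(\log D)$ suffices to recover $\Phi_{ii}$. There are $D^{O(1)}$ queries. Taking the majority over $O(\log D)$ independent copies makes all answers correct with high probability.

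(a) Apply Lemma 3.2 with $\epsilon=(\omega-\kappa)/4$, and choose $L$ as in (5). A round takes time $LWD^{\kappa+o(1)}=O(LN^\omega D^{-2\epsilon})$. Choose a constant $C'$ such that $L$, and the time to build and preprocess the graph and the scheme, are $O(D^{C'})$.

Take the recursive algorithm behind Fact B with $\eta=\epsilon/C'$, at an order $q'=\Theta(D^{C'})$, and let $M=q'N$. The available values of $M$ grow by bounded ratios, so we may pad a given graph to this size. Let $H$ be its adjacency matrix.

Run the recursion until the blocks have dimension $N$, and split each block into its positive and negative parts. This writes a known multiple of $\operatorname{tr}(H^3)$ as a signed sum of $O(q'^{\,\omega}D^\epsilon)$ traces of products of three nonnegative matrices, with integer entries of size $D^{O(1)}$. Forming these matrices takes time $O(N^2\log D)$ per trace, which is $O(N^\omega D^{-2\epsilon})$ because $N^2\le W$.

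Group traces of equal sign into rounds of $L$, padding with zero matrices, and run all rounds on the same data structure. The total time, including preprocessing, is
$$O\big(q'^{\,\omega}D^\epsilon\cdot N^\omega D^{-2\epsilon}\big)=O(M^\omega D^{-\epsilon}).$$
Since $M\le D^{O(1)}$, this proves (a).

(b) Let $M=D^2$. Divide $H$ into $D\times D$ blocks $H_{ab}$, and divide $x,y$ into blocks $x_a,y_b$ of length $D$. With one parameter for each entry, form
$$\Phi=\Big(\sum_ap_a\,e_0x_a^{\mathsf T}\Big)\Big(\sum_{a,b}p_{ab}H_{ab}\Big)\Big(\sum_bp'_b\,y_be_0^{\mathsf T}\Big),\qquad u=v=e_0 .$$
Loading a pair $(x,y)$ takes $2M$ updates. For each of the $M$ pairs $(a,b)$, we then set $p_a=p_{ab}=p'_b=1$ and leave the other such parameters at zero. This gives $x_a^{\mathsf T}H_{ab}y_b$ with $O(1)$ updates and one query. All $M$ pairs $(x,y)$ take time $M^{2+\kappa/2+o(1)}$. ∎

### 5.2 Large Domains and Spanning Trees

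In hidden Markov models and similar applications, the width is small and the domains are large. The exponents are the same in this regime.

**Corollary 5.1 (Fixed Width)** *Fix $w\ge1$, and let $d$ grow through powers of two. Theorem 2 and Theorem 3(b) hold for graphs of pathwidth at most $w$ with factors of arity at most $3$, with $(\log d)^{O(1)}$ in place of $w^{O(1)}$. For $w=1$, they hold for Markov chains.*

**Proof:** Apply Lemma 3.1 with binary variables and $r=mw$, and divide the coordinates into $w$ groups of size $m$. We pack the binary variables into variables of domain size $d=2^{m+h+3}$, giving unused values weight zero. Start with one packed variable per group, holding its initial register variables.

Process the ternary factors in preorder. For a factor $f$, choose the group on which it acts, or any group if it involves only selectors. Create a packed variable holding the register variables of that group after $f$, together with the selectors in the bag of $f$. Replace $f$ by a factor on this new variable, the previous variable of the same group, and the previously created variable. The new factor applies $f$ and forces copies of the same binary variable to agree. Attach each unary factor to a packed variable that holds its argument.

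Copies of a selector lie in consecutively created variables, and copies of a register variable lie in consecutive variables of one group. So all copies agree, and the model is unchanged. The bags consisting of the latest variable of each group, together with the new variable, form a path decomposition of width $w$. For $w=1$, the graph is a chain.

An original update is one unary update. An original query is one query followed by $O(d)$ sums or maxima, an overhead that affects neither sublinearity nor the bounds. Since $d^w=\Theta(2^r)$, the earlier proofs apply. ∎

In particular, the exponents in the $O(d^3\log n)$ update and $O(d^2\log n)$ query bounds of Delcher *et al.* [6] are optimal for sum-product algorithms. Fast matrix multiplication gives the best possible improvement in the update exponent.

Our lower bounds also hold with the parameter $\beta$ of Acar *et al.* [1] in place of $w$. Here $\beta$ is the largest number of graph edges that cross the cut obtained by deleting one edge of a given spanning tree. In Lemma 3.1, join consecutive factors of the list through new variables that are forced to zero. Let the spanning tree consist of this path, with every old variable attached to its first factor. The degree is now at most $5$. Apart from the cuts around single variables, each cut contains one path edge and at most one edge for each variable of some bag. Hence $\beta\le w+2$.

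## 6 Conclusion

We have shown that adaptivity has an inherent price in the exponent. Inference from scratch costs about $d^w$ per node, whereas an update costs $d^{\omega w}$ with arbitrary arithmetic and $d^{3w}$ with semiring operations, and a marginal query costs $d^{2w}$. The word RAM bounds are conditional, and we have not determined the logarithmic factors. It also remains to find the exact exponent for maximization outside the semiring model, where subcubic $(\min,+)$ products are now available [3].
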